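\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Knr}{K^{\mathrm{nr}}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\OK}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\arraystretch}{1.2}

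\begin{document}

\title[Local solubility in degree 5]{Local solubility of genus one curves of degree 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the probability that a random genus one model of degree~$5$
is soluble over a given non-archimedean local field. It is a rational
function of the size of the residue field, and the same function serves
in every characteristic. It follows that about $99.81\%$ of the models with
integer coefficients are everywhere locally soluble.
\end{abstract}

\maketitle

\section*{Introduction}

A curve of genus one and degree at most $5$ can be specified by a list of
coefficients subject to no relations. In degree $5$ these are the $50$
coefficients of an alternating $5 \times 5$ matrix of linear forms, whose
Pfaffians cut out the curve in $\PP^4$. So it makes sense to choose the
coefficients at random in $\Z$, and to ask how often the curve has a point
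over every completion of $\Q$.

The sieve of Poonen and Stoll \cite{PS} expresses such proportions as
products of local probabilities, and the problem is to find the factors.
Bhargava, Cremona and Fisher did this for ternary cubics \cite{BCF1} and
binary quartics \cite{BCF2}, and Fisher, Ho and Park \cite{FHP} for forms of
bidegree $(2,2)$. In each case they list the possible reductions mod $p$,
solve a system of recurrences, and obtain a rational function of $p$. In
degree $5$ the curves are no longer complete intersections, and their
reductions can have components of larger dimension. As far as we know the
local probabilities had not been found, nor shown to be uniform in $p$.
(Bhargava and Shankar \cite{BS} count locally soluble models of degree~$5$ up
to equivalence, ordered by their invariants. That count involves different
local factors.)

Here we solve the problem in degree $5$. We use Fisher's minimisation
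theorems \cite{F2} to sort the minimal insoluble models into two types, and
then count all the integral models equivalent to a given one. Organising
such a count by position in a Bruhat--Tits building is a familiar idea; see
\cite{GKM} and \cite{V}. Our main new ingredient is an exact formula
(Theorem~\ref{thm:level}) which shows that the count depends only on the
type. The resulting rational function is given as an explicit sum of
geometric series. We have not written it in lowest terms.

\section{Genus one models}
\label{sec:models}

For a ring $R$, let $X_5(R) \cong R^{50}$ be the set of alternating
$5 \times 5$ matrices $\Phi$ with entries
$\Phi_{ij} = \sum_{l=1}^5 \Phi_{ijl} x_l$, where $\Phi_{ijl} \in R$. We call
these \emph{models}, and let $\CC_\Phi \subset \PP^4$ be the zero scheme of
the $4 \times 4$ Pfaffians. A pair $g = [A,B]$ in $\GL_5 \times \GL_5$ acts by
$\Phi \mapsto A \Phi A^T$ followed by the substitution $B$ in the variables.
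We put $\det g = (\det A)^2 \det B$. The determinant of $g$ as a linear map on
$X_5$ is then $(\det g)^{10}$. There are invariants $c_4$, $c_6$, $\Delta$, with
integer coefficients, that $g$ multiplies by the $4$th, $6$th and $12$th
powers of $\det g$. Over a field, $\CC_\Phi$ is a smooth curve of genus one
exactly when $\Delta(\Phi) \neq 0$, and we then say $\Phi$ is
\emph{non-singular}. For all this see \cite[Theorem 4.4]{F1}. A model is
\emph{soluble} over a field $F$ if $\CC_\Phi(F) \neq \emptyset$.

Throughout, $K$ is a non-archimedean local field, with valuation $v$, ring of
integers $\OK$, uniformiser $\pi$ and residue field $k$ of order $q$. We give
$X_5(\OK)$ the Haar measure of total mass $1$.

\begin{Theorem}
\label{thm:local}
The set of models in $X_5(\OK)$ that are soluble over $K$ has measure
\[ \rho(q) = 1 - \frac{1}{5} \prod_{i=1}^5 \frac{(1-q^{-i})^2}{1-q^{-i-5}}
 \cdot \left( \frac{2 Z_0(q,q^{-10})}{q^5-1} + Z_1(q,q^{-10}) \right), \]
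where $Z_0, Z_1 \in \Q(q,T)$ are given by~\eqref{eqn:Z}. In particular $\rho$
is a rational function that does not depend on $K$.
\end{Theorem}

\begin{Theorem}
\label{thm:global}
Among the models in $X_5(\Z)$ with all coefficients in $[-H,H]$, the
proportion that are soluble over every completion of $\Q$ tends to
\[ \prod_p \rho(p) = 0.9981\ldots \]
as $H \to \infty$.
\end{Theorem}

We prove these theorems in Sections~\ref{sec:local} and~\ref{sec:global}.

Over a field $F$ we view $\Phi$ as a linear map $\wedge^2 U \to V$, where
$U = F^5$ and $V = \langle x_1, \ldots, x_5 \rangle$, and write $[u,u']$ for the
image of $u \wedge u'$. Thus $\Phi$ is insoluble if and only if the alternating
form $\xi \circ \Phi$ has rank $4$ for every non-zero $\xi \in V^*$.

\begin{Lemma}
\label{lem:ranks}
Let $\Phi \in X_5(F)$ be insoluble, and let
$W_1 \subset W_2 \subset W_3 \subset W_4 \subset U$ be any flag with $\dim W_i = i$.
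Then $[W_2,W_2] \neq 0$ and
\begin{enumerate}
\item $\dim [W_1,W_4] = \dim [W_3,W_3] = 3$,
\item $\dim [W_1,U] = 4$ and $\dim [W_2,W_4] \ge 4$,
\item $[W_2,U] = [W_4,W_4] = V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An alternating form on $U$ has rank at most $2$ if its radical contains $W_2$,
or if it vanishes on $W_4$. This gives (iii).

Suppose that $[u,u'] = 0$ with $u,u'$ linearly independent. The space
$\langle u,u' \rangle \wedge U$ has dimension $7$, so $\ker \Phi$ contains an
element $u \wedge b + u' \wedge b'$ independent of $u \wedge u'$. Both elements
lie in $\wedge^2 W$ for some $W$ of dimension $4$, and then
$\dim [W,W] \le 4$, contrary to (iii). So $\ker \Phi$ contains no non-zero
decomposable bivector. Hence $\Phi$ is injective on $W_1 \wedge U$ and on
$\wedge^2 W_3$. Finally its kernel on $\wedge^2 W_4$ is a line, and
$W_2 \wedge W_4$ has dimension~$5$.
\end{proof}

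\section{Minimal insoluble models}
\label{sec:min}

We write $\phi \in X_5(k)$ for the reduction of $\Phi \in X_5(\OK)$, and $k_n$
for the extension of $k$ of degree $n$. Part (ii) of the next definition is
a restatement of \cite[Definition 7.2]{F2}.

\begin{Definition}
Let $\Phi \in X_5(\OK)$.
\begin{enumerate}
\item $\Phi$ is \emph{pentagonal} if, for some $h \in \{1,2\}$,
\begin{equation}
\label{eqn:pent}
\phi = \sum_{i \in \Z/5\Z} y_i \, (f_i \wedge f_{i+h}),
\end{equation}
where the $y_i$ are a basis for the linear forms over $k_5$, the $f_i$ are
a basis for the dual of $k_5^5$, and Frobenius sends $y_i$ to $y_{i+1}$ and
$f_i$ to $f_{i+1}$.
\item $\Phi$ is \emph{critical} if $v(\Phi_{ijl}) \ge (i+j-l-2)/5$ for all
$i<j$ and all $l$, with equality whenever the right hand side is an integer.
\end{enumerate}
\end{Definition}

The Pfaffians of~\eqref{eqn:pent}, in the basis $f_i$, are the products
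$\pm y_i y_{i+2h}$. They define a pentagon that is rotated by Frobenius. In
particular $\phi$ is insoluble over $k$.

A non-singular model in $X_5(\OK)$ is \emph{minimal} if no integral model in
its $\GL_5(K) \times \GL_5(K)$-orbit has smaller $v(\Delta)$. We call a point
of $\CC_\phi$ \emph{smooth} if its tangent space has dimension $1$. Let $\Knr$
be the maximal unramified extension of $K$. We need the following results,
which are Theorems 1.1, 2.1, 7.1 and 7.7 and Lemmas 7.8 and 7.9 of \cite{F2},
combined with the fact, proved there, that a minimal model stays minimal
over $\Knr$.

\begin{Theorem}[Fisher]
\label{thm:fisher}
Let $\Phi$ be minimal, and let $E$ be the Jacobian of $\CC_\Phi$.
\begin{enumerate}
\item If $\Phi$ is soluble over $\Knr$ then its invariants are those of a
minimal Weierstrass equation for $E$.
\item Otherwise $\pi$ divides $c_4(\Phi)$ and $\Delta(\Phi)$, and $\Phi$ is
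equivalent to a critical model over the integers of $\Knr$.
\item The Pfaffians of $\phi$ are linearly independent, its entries span the
linear forms, and $\CC_\phi$ contains no plane over $\kbar$.
\item If $\CC_\phi$ has no smooth $\kbar$-point then, up to equivalence over
$\kbar$,
\[ \phi_{14} = x_3, \quad \phi_{15} = \phi_{24} = x_4, \quad
\phi_{25} = \phi_{34} = x_5, \quad \phi_{35} = \phi_{45} = 0, \]
and $(\phi_{12},\phi_{13},\phi_{23})$ is $(0,x_1,x_2)$, $(x_1,0,x_2)$ or
$(x_1,x_2,x_3)$.
\end{enumerate}
\end{Theorem}

\begin{Proposition}
\label{prop:pent}
A minimal model that is soluble over $\Knr$, but not over $K$, is pentagonal.
\end{Proposition}

\begin{proof}
The curve $\CC_\Phi$ defines an element of order $5$ in $H^1(\Knr/K,E)$. This
group is the first cohomology of the component group of $E$
\cite[Proposition I.3.8]{Mi}. So the component group has order divisible by
$5$, and $E$ has multiplicative reduction. By Theorem~\ref{thm:fisher}(i) we
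have $c_4(\phi) \neq 0$. Each model in Theorem~\ref{thm:fisher}(iv) is fixed by
$g = [\Diag(t,t^2, \ldots,t^5),B]$ for a suitable diagonal $B$, with
$\det g = t^3$, $t^4$ and $t^5$ respectively. These models therefore have
$c_4 = 0$. Hence $\CC_\phi$ has a geometric component $\Gamma$ containing a
smooth point. Let $k_e$ be its field of definition.

At a smooth point $\phi$ has rank $2$, and $\CC_\Phi$ is defined locally by three
Pfaffians with independent differentials. So $\CC_\Phi$ is smooth over $\OK$
there, and Hensel's lemma applies. By Riemann--Roch, every closed point on
the generic fibre has degree divisible by $5$. Since $\Gamma$ contains smooth
points of $\CC_\phi$ over $k_{en}$ for all large $n$, it follows that $5 \mid e$.
The $e$ conjugates of $\Gamma$ lie in the special fibre of the closure of the
generic fibre, which is a geometrically connected curve of degree $5$. So
they are five lines, their union is connected, and Frobenius permutes them
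cyclically. Either every two of them meet, or they form a pentagon.

In the first case the lines are coplanar or concurrent. If they are coplanar
then every quadric containing them contains the plane, contrary to
Theorem~\ref{thm:fisher}(iii). The same result shows that $\CC_\phi$ is a linear
section of the Grassmannian $\operatorname{Gr}(2,5)$. The lines on $\CC_\phi$
through a given point are therefore parametrised by a linear section of the
Segre variety $\PP^1 \times \PP^2$, which has degree $3$. At most three of them
can be components of $\CC_\phi$. So our five lines are not concurrent.

Now number the sides of the pentagon cyclically, and let $Q_i$ be the vertex
where sides $i$ and $i+1$ meet. The bivectors on side $i$ have a common factor
$f_i$, unique up to scalars. If $f_i$ and $f_{i+1}$ are proportional for one
$i$, then by conjugacy all the $f_i$ are proportional. Otherwise
$\phi(Q_i)$ is a non-zero multiple of $f_i \wedge f_{i+1}$. In either case, if
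the $f_i$ span a space of dimension at most $3$, then $\CC_\phi$ contains the
linear span of the $Q_i$, and hence a plane.

Suppose the $f_i$ span a space of dimension $4$. By conjugacy, the relation
between them has all its coefficients non-zero. A relation between the
$f_i \wedge f_{i+1}$ would give a non-zero bivector
$\sum t_i \, e_i \wedge e_{i+1} \in \wedge^2 \kbar^5$ divisible by a vector with no
zero co-ordinate. But such a bivector, being decomposable, has
$t_i t_{i+2} = 0$ for all $i$, and so involves at most three of the $e_i$.
Hence the $Q_i$ span $\PP^4$. Then $\phi$ takes values in the exterior square of
a $4$-dimensional space, and its Pfaffians are linearly dependent. This is
again a contradiction.

So the $f_i$ are a basis, and $\phi = \sum y_i \,(f_i \wedge f_{i+1})$ for a basis
of linear forms $y_i$. Rescaling and renumbering to match the action of
Frobenius gives~\eqref{eqn:pent}.
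\end{proof}

\section{Norms and lattices}
\label{sec:norms}

A \emph{norm} on a $K$-vector space is a function $\nu$ with values in
$\R \cup \{\infty\}$ such that $\nu(\sum t_i e_i) = \min (v(t_i) + \nu(e_i))$ for
some basis $e_i$. We call such a basis \emph{orthogonal}. Every flag comes from
an orthogonal basis, and every lattice has one \cite{GI}. Subspaces,
quotients and exterior powers inherit norms, all of which we denote by $\nu$.

For a normed space $U$ we put $\gr U = \bigoplus_{t \in \R} \{\nu \ge t\}/\{\nu > t\}$.
This is a graded module over $k[\pi,\pi^{-1}]$, and all such modules are free.
Vectors $e_1, \ldots, e_n$ satisfy
$\nu(e_1 \wedge \ldots \wedge e_n) \ge \sum \nu(e_i)$, with equality exactly when
their initial forms in $\gr U$ are linearly independent. Suppose a linear map
does not decrease $\nu$. If it is injective on $\gr$ then it is an isometry onto
its image. If it is surjective on $\gr$ then its target has the quotient norm.

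\begin{Definition}
For a pentagonal model, we give $U$ and $V$ the norms for which the standard
bases are orthogonal with $\nu = 0$. For a critical model, we make these bases
orthogonal with $\nu = i/5$ on the $i$th basis vector of $U$, and
$\nu(x_l) = (l+2)/5$.
\end{Definition}

For the rest of this section $\Phi$ is pentagonal or critical. In both cases
$\nu([u,u']) \ge \nu(u) + \nu(u')$, and so there is an induced map
$\gr \Phi : \wedge^2 \gr U \to \gr V$.

\begin{Lemma}
\label{lem:gr}
The model $\gr \Phi$ is insoluble over the rational function field $k(\pi)$,
and $\Phi$ is insoluble over $K$.
\end{Lemma}

\begin{proof}
A point over either field gives, on taking the terms of lowest degree, a
non-zero homogeneous $\xi \in \gr V^*$ for which $\xi \circ \gr \Phi$ has rank at
most $2$. In the pentagonal case this is a $k$-point on $\CC_\phi$, and there are
none. In the critical case $\xi$ is a multiple of a single co-ordinate, say the
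$l$th. Then $\xi \circ \gr \Phi$ is non-zero on just the two pairs $\{i,j\}$ with
$i + j \equiv l+2 \pmod 5$. These pairs are disjoint, so the rank is $4$.
\end{proof}

We may therefore apply Lemma~\ref{lem:ranks} to both $\Phi$ and $\gr \Phi$. On a
space of dimension $1$ the finite values of $\nu$ form an element of $\R/\Z$,
which we call the \emph{class} of the space.

\begin{Lemma}
\label{lem:flag}
Let $W_1 \subset W_4 \subset U$ have dimensions $1$ and $4$. Put $M = W_4/W_1$,
$V_3 = [W_1,W_4]$ and $V_4 = [W_1,U]$.
\begin{enumerate}
\item There are subspaces $P \subset \Pi \subset M$, of dimensions $1$ and $2$,
such that $\Phi$ induces isometries
\[ \wedge^2 M / \wedge^2 \Pi \cong V/V_3 \quad \text{ and } \quad
\wedge^2 M/(P \wedge M) = \wedge^2(M/P) \cong V/V_4. \]
\item The classes $\theta_1, \ldots, \theta_5$ of $W_1$, $P$, $\Pi/P$, $M/\Pi$,
$U/W_4$ are in arithmetic progression.
\end{enumerate}
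\end{Lemma}

\begin{proof}
(i) By Lemma~\ref{lem:ranks}(iii) for $\gr \Phi$, the norm on $V$ is the quotient
norm from $\wedge^2 W_4$. So $V/V_3$ and $V/V_4$ are the quotients of $\wedge^2 M$ by
a line and by a plane containing that line. Since $\dim M = 3$, these have the
form $\wedge^2 \Pi$ and $P \wedge M$ with $P \subset \Pi$.

(ii) In the pentagonal case all classes are zero. In the critical case the
successive quotients of any full flag in $U$, or in $V$, have as their classes
the five elements of $\frac15 \Z/\Z$. In particular $\sum \theta_i = 0$. By
Lemma~\ref{lem:ranks}(ii) the map $W_1 \otimes U/W_1 \to V_4$ is an isometry. So
$V_4/V_3$ has class $\theta_1 + \theta_5$, and $V/V_4$ has the one class missing
from $V_4$, namely $2\theta_1$. Comparing with (i) gives
$\theta_1 + \theta_5 = \theta_2 + \theta_4$ and $2 \theta_1 = \theta_3 + \theta_4$.
The solutions of these three equations are
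$\theta_i = \theta_1 + (i-1) \theta$.
\end{proof}

For a lattice $\Lambda$ in a normed space, let $\nu(\det \Lambda)$ be the norm of
the exterior product of a basis. For a lattice $\Lambda \subset U$ we wish to
compute
\[ \la(\Lambda) = 2 \nu(\det \Lambda) - \nu(\det [\Lambda,\Lambda]). \]
This depends only on the homothety class of $\Lambda$. Choose an orthogonal
basis $e_1, \ldots, e_5$ for $\Lambda$, ordered so that the numbers
$a_i = \nu(e_i)$ are non-decreasing. We call $d_i = a_{i+1} - a_i$, for
$1 \le i \le 4$, the \emph{gaps} of $\Lambda$, and put $m_{ij} = \min(d_i,d_j)$.

Let $W_i = \langle e_1, \ldots, e_i \rangle$, and take $M$, $P$, $\Pi$ from
Lemma~\ref{lem:flag}. For a line $\langle e \rangle$ and a subspace $N$, we put
$\dist(\langle e \rangle,N) = \nu(e \bmod N) - \nu(e) \in [0,\infty]$. The lines
$L = W_2/W_1 \subset M$ and $L' = \wedge^2(W_3/W_1) \subset \wedge^2 M$ then
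determine four numbers
\begin{equation}
\label{eqn:dist}
\begin{aligned}
\alpha &= \dist(L,\Pi), & \qquad \beta &= \dist(L',P \wedge M), \\
s &= \dist(L,P), & r &= \dist(L',\wedge^2 \Pi).
\end{aligned}
\end{equation}

\begin{Theorem}
\label{thm:level}
We have $\la(\Lambda) = 2(d_1 + d_2 + d_3 + d_4) - \delta$, where
\begin{equation}
\label{eqn:delta}
\begin{aligned}
\delta = \min \big( & d_1 + \alpha, \;\; d_4 + \beta, \;\; d_1 + m_{24} + r, \\
& d_4 + m_{13} + s, \;\; m_{13} + m_{14} + m_{24} \big).
\end{aligned}
\end{equation}
\end{Theorem}

\begin{proof}
The lattice $[\Lambda,\Lambda]$ is generated by the $z_{ij} = [e_i,e_j]$ for $i<j$.
By Lemma~\ref{lem:ranks} we have $\nu(z_{ij}) = a_{ij} := a_i + a_j$, and
$z_{12}, \ldots, z_{15}$ are orthogonal. Among the generators $z_{12}$ has the
least norm, and modulo $z_{12}$ the same is true of $z_{13}$. So these two
vectors, together with three other generators, are a basis. For a set $I$ of
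three further pairs we define $\mu(I) \ge 0$ by
\[ \nu \Big( z_{12} \wedge z_{13} \wedge \bigwedge_{ij \in I} z_{ij} \Big)
 = a_{12} + a_{13} + a(I) + \mu(I), \qquad a(I) = \sum_{ij \in I} a_{ij}. \]
We must find the least value $n$ of $a(I) + \mu(I)$. We claim that it is the
least of
\begin{align*}
n_1 &= a_{14} + a_{23} + a_{24} + \alpha, \\
n_2 &= a_{14} + a_{15} + a_{23} + \beta, \\
n_3 &= a_{14} + a_{23} + \min(a_{25},a_{34}) + r, \\
n_4 &= \min(a_{14},a_{23}) + a_{15} + a_{24} + s, \\
n_5 &= \min(a_{14},a_{23}) + \min(a_{15},a_{24}) + \min(a_{25},a_{34}).
\end{align*}
We split the sets $I$ into five cases. In case $i$ we show that
$a(I) + \mu(I) \ge n_i$, and also that $n \le n_i$.

\smallskip
\emph{Case 1:} $I = \{14,23,24\}$. We work in
$V/V_3 \cong \wedge^2 M/\wedge^2 \Pi$. If $\omega$ spans $\wedge^2 \Pi$ then, under
the isometry $\wedge^3(\wedge^2 M) \cong (\wedge^3 M)^{\otimes 2}$, the product of
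$e_2 \wedge e_3$, $e_2 \wedge e_4$ and $\omega$ is
$\pm (e_2 \wedge \omega) \otimes (e_2 \wedge e_3 \wedge e_4)$. Hence
$\mu(I) = \nu(e_2 \wedge \omega) - \nu(e_2) - \nu(\omega) = \alpha$.

\smallskip
\emph{Case 2:} $I = \{14,15,23\}$. The image of $z_{23}$ in $V/V_4$ has norm
$a_{23} + \beta$. Hence $\mu(I) = \beta$.

\smallskip
\emph{Case 3:} $I = \{14,23,ij\}$ with $ij \in \{25,34,35,45\}$. The image of
$z_{23}$ in $V/V_3$ has norm $a_{23} + r$. So $\mu(\{14,23,ij\}) \ge r$ for every
pair $ij$, which gives the lower bound. By Lemma~\ref{lem:ranks}(iii) the module
$\gr V/\gr V_3$ is spanned by the initial forms of $z_{23},z_{24},z_{34}$, and also
by those of $z_{15},z_{23},z_{24},z_{25}$. Equality $\mu(\{14,23,ij\}) = r$
therefore holds for some $ij \in \{24,34\}$ and for some $ij \in \{15,24,25\}$.
This gives $n \le n_3$.

\smallskip
\emph{Case 4:} $I = \{14,15,24\}$ or $\{15,23,24\}$. The image of $e_2$ in $M/P$
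has norm $a_2 + s$. So for $j = 3,4$ the image of $z_{2j}$ in
$V/V_4 \cong \wedge^2(M/P)$ has norm at least $a_{2j} + s$, with equality for at
least one $j$. Since $z_{14},z_{15} \in V_4$, all four triples in
$\{14,15,23,24\}$ have $\mu \ge s$, and one of $\{14,15,23\}$, $\{14,15,24\}$ has
$\mu = s$. This gives the lower bound, and shows that
$n \le a_{14} + a_{15} + a_{24} + s$.

By Lemma~\ref{lem:ranks}(i), $z_{23}$ still has norm $a_{23}$ in
$V/\langle z_{12},z_{13} \rangle$. Cramer's relation between
$z_{14},z_{15},z_{23},z_{24}$ in this space then shows that $\mu(\{14,15,24\})$ is
at least the minimum of $\mu$ on the other three triples. So one of these
three also has $\mu = s$, and $n \le a_{23} + a_{15} + a_{24} + s$. Hence
$n \le n_4$.

\smallskip
\emph{Case 5:} all remaining $I$. Such a set meets $\{25,34,35,45\}$ and contains
at most one of $14$ and $23$. So $a(I) \ge n_5$. For the other inequality, consider
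the three rows
\[ \begin{array}{ccc}
\{14\} & \text{ or } & \{23\}, \\
\{14,15\} & \text{ or } & \{14,23,24\}, \\
\{14,15,23,24,25\} & \text{ or } & \{14,23,24,34\}.
\end{array} \]
By Lemma~\ref{lem:ranks}, the initial forms indexed by either set in row $i$ span
a submodule of rank at least $i$ in $\gr V / \gr \langle z_{12},z_{13} \rangle$.
In each set the last pair has the largest $a_{ij}$. In each row we take the set
for which this maximum is smaller, and pick from it a pair whose initial form
is independent of those already picked. The resulting $I$ has $\mu(I) = 0$ and
$a(I) \le n_5$. This proves the claim.

\smallskip
Put $b = a_{14} + a_{23} + a_{24} - d_1$. Then $n_1 - b, \ldots, n_5 - b$ are the
five terms in~\eqref{eqn:delta}, and
$2 \sum a_i - a_{12} - a_{13} - b = 2 \sum d_i$.
\end{proof}

We write $\|d\| = \sum_{i<j} (a_j - a_i) = 4d_1 + 6d_2 + 6d_3 + 4d_4$. Using the
last term in~\eqref{eqn:delta}, and $2 m_{ij} \le d_i + d_j$, we find that
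\begin{equation}
\label{eqn:lower}
4 \la(\Lambda) \ge \|d\|.
\end{equation}

An \emph{integral pair} for a model consists of lattices $\Lambda \subset U$ and
$\Lambda' \subset V$ with $[\Lambda,\Lambda] \subset \Lambda'$. We identify
$(\Lambda,\Lambda')$ with $(t\Lambda,t^2 \Lambda')$ for $t \in K^\times$. Choosing
bases for the two lattices gives an integral model $g\Phi$, well defined up to
the action of $G_0 = \GL_5(\OK) \times \GL_5(\OK)$. Since the entries of $\phi$
span the linear forms, we have
\begin{equation}
\label{eqn:det}
v(\det g) = \la(\Lambda) - \la(\OK^5)
 + \operatorname{length}\big(\Lambda'/[\Lambda,\Lambda]\big).
\end{equation}
Here $\la(\OK^5)$ is $0$ in the pentagonal case and $1$ in the critical case.

Let $R_0$ be the set of pentagonal models, which is stable under $G_0$. Let
$R_1$ be the union of the $G_0$-orbits of the critical models, and put
$G = \GL_5(K) \times \GL_5(K)$.

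\begin{Corollary}
\label{cor:types}
\mbox{}
\begin{enumerate}
\item A model in $G R_0$ has exactly one integral pair giving a model in $R_0$.
\item A model in $G R_1$ has exactly five integral pairs giving a model in $R_1$.
\item Every non-singular insoluble model lies in exactly one of $GR_0$, $GR_1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) Let $\Phi$ be pentagonal. By~\eqref{eqn:lower} and~\eqref{eqn:det} the standard
pair is the only one that minimises $v(\det g)$. This applies equally to every
pentagonal model in the orbit.

(ii) Let $\Phi$ be critical. The $a_i$ are distinct mod $\Z$, so each gap is at
least $1/5$. By~\eqref{eqn:lower} we have $\la(\Lambda) \ge 1$, and equality
forces $\Lambda$ to be one of the balls $\Lambda_i = \{ \nu \ge i/5 \}$, for
$i \in \Z$. In particular every pair giving a model in $R_1$ minimises
$v(\det g)$, and there are at most five such pairs. Extend the standard bases
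to sequences indexed by $\Z$, with a shift by $5$ acting as multiplication by
$\pi$. Shifting the indices by $1$ in $U$ and by $2$ in $V$ preserves the
definition of a critical model. So all five pairs occur.

(iii) The numbers of minimising pairs show that the two sets are disjoint. By
Proposition~\ref{prop:pent} and Theorem~\ref{thm:fisher}(ii), it remains to
consider a model that becomes equivalent to a critical model over a finite
unramified extension $K'/K$. Over $K'$ the balls $\Lambda_i$ are characterised as
the lattices occurring in minimising pairs. The Galois group permutes them, and
preserves the valuations of their determinants, so it fixes each one. The
lattices $[\Lambda_i,\Lambda_i] = \{ \nu \ge (2i+1)/5 \}$ and their multiples are
all the balls in $V \otimes K'$, so these are fixed too. Since $K'/K$ is
unramified, both chains of balls descend to $K$. Hence there are orthogonal
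bases over $K$ with norms $i/5$ and $(l+2)/5$. The model is critical in any such
bases, since the definition says only that $\Phi$ does not decrease $\nu$, and that
$\gr \Phi$ is non-zero on each pair of basis vectors.
\end{proof}

\section{Counting lattices}
\label{sec:count}

We now sum $T^{\la(\Lambda)}$ over all homothety classes. We first describe the
answer. Given $d = (d_1, \ldots,d_4)$, put $a_1 = 0$ and $a_{i+1} = a_i + d_i$. Let
$\DD_0 = \Z_{\ge 0}^4$, and let $\DD_1$ be the set of $d \in (\frac15 \Z_{>0})^4$ for
which the $a_i$ are distinct mod $\Z$. To each $d$ we attach a number $N(d)$, a
class $\theta \in \frac15 \Z/\Z$, and a probability $p_w$ for each ordering
$w = w_2 w_3 w_4$ of $2,3,4$.

If $d \in \DD_0$ then $\theta = 0$,
\[ N(d) = q^{\|d\|} \frac{\gamma_5}{\gamma_{b_1} \gamma_{b_2} \cdots}
\qquad \text{ and } \qquad
p_w = \frac{q^{\operatorname{inv}(w)}}{(1+q)(1+q+q^2)}. \]
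Here $\gamma_n = \prod_{i=1}^n (1-q^{-i})$, the $b_i$ are the multiplicities of the
distinct values among $a_1, \ldots,a_5$, and $\operatorname{inv}(w)$ is the number
of inversions.

If $d \in \DD_1$ then $4 \theta \equiv a_5 \pmod{\Z}$ and
\[ N(d) = 5 \prod_{i<j} q^{\lfloor a_j - a_i \rfloor}. \]
There is a unique $w$ with $a_i \equiv (w_i - 1) \theta \pmod{\Z}$ for $i = 2,3,4$.
We put $p_w = 1$ for this $w$, and $p_w = 0$ for the others.

We say a random variable has \emph{class} $\theta$ if it takes the value
$t + n$ with probability $(1-q^{-1})q^{-n}$ for $n = 0,1,2,\ldots$, where $t$ is
the least positive element of $\theta$. Let $Y$, $Y'$, $Y''$ be independent, with
classes $\theta$, $\theta$, $2\theta$. We define $\alpha,\beta,r,s$ by the following
table.
\begin{equation}
\label{eqn:table}
\begin{array}{c|cccc}
w & \alpha & \beta & r & s \\ \hline
432 & 0 & 0 & 0 & 0 \\
342 & Y & 0 & 0 & 0 \\
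423 & 0 & Y & 0 & 0 \\
243 & Y'' & Y & 0 & \min(\alpha,\beta) \\
324 & Y & Y'' & \min(\alpha,\beta) & 0 \\
234 & Y'' & \min(Y'',Y+Y') + \eta & \min(Y',\beta) & \min(Y,\alpha)
\end{array}
\end{equation}
In the last row $\eta = 0$ unless $Y'' = Y + Y'$. In that event $\eta = 0$ with
probability $(q-2)/(q-1)$, and $\eta = n$ with probability $q^{-n}$ for each
$n \ge 1$. Writing $\mathbb{E}_w$ for the expected value, and taking $\delta$
from~\eqref{eqn:delta}, we put
\begin{equation}
\label{eqn:Z}
Z_i(q,T) = \sum_{d \in \DD_i} N(d) \sum_w p_w \,
\mathbb{E}_w \big( T^{2(d_1+d_2+d_3+d_4) - \delta} \big)
\qquad (i = 0,1).
\end{equation}

\begin{Theorem}
\label{thm:count}
The sum of $T^{\la(\Lambda)}$ over homothety classes of lattices
$\Lambda \subset U$ is $Z_0(q,T)$ if $\Phi$ is pentagonal, and $Z_1(q,T)$ if $\Phi$ is
critical. Both series converge for $0 < T < q^{-4}$, and are rational functions
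of $q$ and $T$.
\end{Theorem}

\begin{proof}
Let $J \subset \GL(U)$ be the compact group of isometries. It acts transitively on
the lattices with given $a_1, \ldots, a_5$. In the pentagonal case
$J = \GL_5(\OK)$, and the number of these lattices is $N(d)$ by
\cite[Chapter V, (2.9)]{Ma}. In the critical case $J$ is an Iwahori subgroup. For
$i<j$ it contains $e_i \mapsto e_i + t e_j$ when
$v(t) \ge -\lfloor a_j - a_i \rfloor$, and this element preserves $\Lambda$ when
$v(t) \ge 0$. The remaining root subgroups of $J$ preserve $\Lambda$. So the orbit
has size $\prod q^{\lfloor a_j - a_i \rfloor}$. There are five choices for $a_1$
mod $\Z$. In both cases, therefore, $N(d)$ homothety classes have gaps $d$.

A lattice is determined by its flag $(W_i)$ and the numbers $a_i$. Indeed two
orthogonal bases with these data differ by a triangular matrix with entries in
$\OK$. So we obtain a uniformly distributed lattice by applying a random element
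of $J$ to the flag. We condition on $W_1$ and $W_4$, which fixes $P$ and $\Pi$. The
stabiliser of $W_1$ and $W_4$ in $J$ maps onto the isometry group of $M$. So the
flag $W_2/W_1 \subset W_3/W_1$ is uniformly distributed in an orbit of that group.

Choose an orthogonal basis $\eps_2,\eps_3,\eps_4$ for $M$ with
$P = \langle \eps_2 \rangle$ and $\Pi = \langle \eps_2,\eps_3 \rangle$. Every flag
in $M$ can be written uniquely as $\langle e \rangle \subset \langle e,e' \rangle$ with
\[ e = \eps_{w_2} + A \eps_{w_3} + B \eps_{w_4}, \qquad
e' = \eps_{w_3} + C \eps_{w_4}, \]
subject to the following rule: a multiple of $\eps_j$ added to the leading term
$\eps_i$ has norm at least $\nu(\eps_i)$, and strictly more if $j > i$. In the
pentagonal case the orbit consists of all flags, and $w$ occurs with probability
$p_w$. In the critical case the orbit is given by a single $w$, and
Lemma~\ref{lem:flag}(ii) shows that it is the one with $p_w = 1$. In both cases
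$\nu(\eps_{i+1}) - \nu(\eps_i) \in \theta$ and, given $w$, the co-ordinates $A,B,C$
are independent and uniform in the allowed fractional ideals.

By the \emph{excess} of a term in $e$, or in $e \wedge e'$, we mean its norm minus
the norm of the whole vector. By~\eqref{eqn:dist}, $\alpha$ is the excess of the
$\eps_4$ term of $e$, and $s$ is the smaller of the excesses of its $\eps_3$ and
$\eps_4$ terms. Likewise $\beta$ is the excess of the $\eps_3 \wedge \eps_4$ term of
$e \wedge e'$, and $r$ is the smaller of the excesses of its $\eps_2 \wedge \eps_4$
and $\eps_3 \wedge \eps_4$ terms. Up to sign the relevant coefficients are
\[ \begin{array}{c|cccccc}
w & 432 & 342 & 423 & 243 & 324 & 234 \\ \hline
\eps_3 & A & 1 & B & B & 1 & A \\
\eps_4 & 1 & A & 1 & A & B & B \\
\eps_2 \wedge \eps_4 & C & B - AC & 1 & 1 & B - AC & C \\
\eps_3 \wedge \eps_4 & 1 & 1 & C & B - AC & C & B - AC
\end{array} \]
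and these give~\eqref{eqn:table}. For $w = 243$ we use that $B - AC$ has the same
distribution as $B$ and is independent of $A$. For $w = 234$ the variable $\eta$
measures the cancellation in $B - AC$. Theorem~\ref{thm:level} now
gives~\eqref{eqn:Z}.

Convergence follows from~\eqref{eqn:lower}, since $N(d) = O(q^{\|d\|})$. For
rationality we split the sum according to $w$, the class of $d$ mod $\Z^4$, the set
of vanishing gaps, the cases in the definition of $\eta$, and the first term
attaining each minimum. This leaves finitely many pieces. Each is a fixed rational
function of $q$ times a sum of monomials in $q$ and $T$, whose exponents are affine
functions on the lattice points of a rational polyhedron. None of these data
depends on $K$, and such sums are rational \cite[Section 4.5]{St}.
\end{proof}

\section{The local density}
\label{sec:local}

\begin{Lemma}
\label{lem:vol}
We have $\vol(R_0) = 2\gamma_5^2/(5(q^5-1))$ and $\vol(R_1) = \gamma_5^2 \, q^{-10}$.
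\end{Lemma}

\begin{proof}
In~\eqref{eqn:pent} there are two choices for $h$, and
$|\GL_5(k)| = q^{25} \gamma_5$ choices for each of $f_0$ and $y_0$. Conversely the
pentagon $\CC_\phi$ determines $h$, and determines $f_0$ up to conjugacy and
multiplication by $k_5^\times$. Then $\phi$ and $f_0$ determine $y_0$. So each $\phi$
arises $5(q^5-1)$ times.

For a critical model the lower bounds on the $v(\Phi_{ijl})$, rounded up, have sum
$\sum_{i<j}(i+j-3) = 30$, and ten of them are equalities. So the set of critical
models has measure $q^{-30}(1-q^{-1})^{10}$. The proof of
Corollary~\ref{cor:types} shows that this set is stable under the subgroup of $G_0$
preserving the two chains of balls, and that a critical model determines these
chains. Hence $R_1$ is a disjoint union of translates of this set, one for each
pair of full flags over $k$. There are $q^{20} \gamma_5^2 (1-q^{-1})^{-10}$ such pairs.
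\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The singular models have measure zero. So by Lemma~\ref{lem:gr} and
Corollary~\ref{cor:types}(iii), the insoluble models have measure
$\sigma_0 + \sigma_1$, where $\sigma_i = \vol(X_5(\OK) \cap G R_i)$.

Let $G_1$ be the product of $G_0$ and the central subgroup
$\{[t,t^{-2}] : t \in K^\times\}$, which acts trivially. By
Corollary~\ref{cor:types}, a model in $GR_i$ lies in $gR_i$ for exactly $5^i$
cosets $g \in G/G_1$. Hence
\begin{align*}
5^i \sigma_i &= \sum_{g \in G/G_1} \vol(X_5(\OK) \cap g R_i) \\
&= \sum_{g \in G/G_1} q^{-10 v(\det g)} \vol(g^{-1} X_5(\OK) \cap R_i).
\end{align*}
The summand depends only on the double coset $G_1 g G_1$. By unimodularity this
double coset contains equally many left and right cosets. So we may sum over
$G_1 \backslash G$ instead, and obtain
\[ 5^i \sigma_i = \int_{R_i} \; \sum_{(\Lambda,\Lambda')} q^{-10 v(\det g)} \, d\Phi, \]
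where the sum is over the integral pairs for $\Phi$. The integrand is invariant
under $G_0$, so we may evaluate it using~\eqref{eqn:det}. For fixed $\Lambda$, the sum
over the lattices $\Lambda'$ containing $[\Lambda,\Lambda]$ contributes the usual
factor $\prod_{j=0}^4 (1-q^{j-10})^{-1}$. Theorem~\ref{thm:count} then gives
\[ 5^i \sigma_i = \vol(R_i) \, q^{10 i} \, Z_i(q,q^{-10})
 \prod_{j=6}^{10} (1-q^{-j})^{-1}. \]
We conclude by Lemma~\ref{lem:vol}.
\end{proof}

\section{The global density}
\label{sec:global}

We first expand the series~\eqref{eqn:Z}. In $\DD_0$ the four unit vectors give
$\la = 2$. The value $\la = 3$ comes from $(1,0,0,1)$, from $(1,0,1,0)$ when
$\beta > 0$, and from $(0,1,0,1)$ when $\alpha > 0$. Putting
$[n] = 1 + q + \ldots + q^{n-1}$ we find
\[ Z_0 = 1 + 2(2+q^2)[5] \, T^2 + (q + 2q^2)[4][5] \, T^3 + \ldots. \]
The next table lists the $d \in \DD_1$ for which $\la \le 3$ is possible, with one
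fifth of the number of classes attaining the stated value of $\la$. An asterisk
means that the reversed vector contributes equally.
\[ \begin{array}{l|c|c||l|c|c}
\quad \;\; 5d & \la & & \quad \;\; 5d & \la & \\ \hline
(1,1,1,1) & 1 & 1 & (2,1,3,3)^* & 3 & q^4 \\
(2,1,1,2) & 2 & q & (6,1,1,1)^* & 3 & q^4 \\
(1,2,1,3)^* & 2 & q^2 & (1,2,4,2)^* & 3 & q^5 \\
(2,2,2,2) & 2 & q^3 & (3,1,3,4)^* & 3 & q^5 \\
(1,1,2,4)^* & 3 & q^3 & (1,6,1,1)^* & 3 & q^6 \\
(1,3,3,1) & 3 & q^4 & (3,3,3,3) & 3 & q^6
\end{array} \]
Thus
\[ Z_1 = 5T + 5q(1+q)^2 \, T^2 + 5 q^3(2 + 5q + 4q^2 + 3q^3) \, T^3 + \ldots. \]

If $\la \ge 4$ then $q^{-10\la} \le q^{-20 - 5\|d\|/4}$ by~\eqref{eqn:lower}. We have
$N(d) \le 10 q^{\|d\|}$ on $\DD_0$, and $N(d) \le 5 q^{\|d\|-3}$ on $\DD_1$. Moreover
$\sum_{d \in \DD_0} q^{-\|d\|/4} < 10$, and $\DD_1$ is a union of $24$ translates of
$\DD_0$ by vectors with $\|d\| \ge 4$. So at $T = q^{-10}$ the omitted terms contribute
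less than $100 q^{-20}$ to each series. It follows that
$1 - \rho(q) = \frac25 q^{-5} + O(q^{-6})$, and we obtain these values.
{\small
\[ \begin{array}{c|ccccc}
q & 2 & 3 & 5 & 7 & 11 \\ \hline
1 - \rho(q) & 1.27 \times 10^{-3} & 5.27 \times 10^{-4} & 7.41 \times 10^{-5}
& 1.67 \times 10^{-5} & 2.02 \times 10^{-6}
\end{array} \]}%
The sum of $1 - \rho(p)$ over the remaining primes is less than $10^{-5}$. Hence
$\prod_p \rho(p) = 0.9981$ to four decimal places.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The singular models have density zero. A non-singular model defines a curve of odd
degree, and so is soluble over $\R$. Let $S_p \subset X_5(\Z_p)$ be the set of
non-singular insoluble models. By \cite[Lemmas 20 and 21]{PS}, the integer models
lying in no $S_p$ have density $\prod_p (1 - \vol S_p)$, provided that each $S_p$ has
boundary of measure zero, and that for large $p$ the reduction of $S_p$ lies in a
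fixed closed subscheme of $\mathbb{A}^{50}_\Z$ whose generic fibre has codimension at
least $2$.

The first condition holds since solubility is locally constant where
$\Delta \neq 0$. For the second, let $\Phi \in S_p$. If $\Phi$ is not minimal, or is
insoluble over $\Q_p^{\mathrm{nr}}$, then $c_4(\phi) = \Delta(\phi) = 0$. These equations
define a locus of codimension $2$. Indeed a common factor would be an invariant,
whereas the ring of invariants over $\Q$ is the polynomial ring $\Q[c_4,c_6]$, and
$1728 \Delta = c_4^3 - c_6^2$; see \cite{F1}. Otherwise $\Phi$ is pentagonal by
Proposition~\ref{prop:pent}. Then $\phi$ lies in the closure of the orbit of the model
with $\phi_{i,i+1} = x_i$ for $i \in \Z/5\Z$ and $\phi_{i,i+2} = 0$. That model is fixed
by a torus of dimension $5$, so its orbit has codimension at least $5$. The theorem
now follows from Theorem~\ref{thm:local}.
\end{proof}

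\end{document}
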